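\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\dD}{\mathcal{D}}
\newcommand{\eE}{\mathcal{E}}
\newcommand{\iI}{\mathcal{I}}
\newcommand{\kK}{\mathcal{K}}
\newcommand{\pP}{\mathcal{P}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\wt}[1]{\widetilde{#1}}

\newtheorem{LEM}{Lemma}[section]
\newtheorem*{THM*}{Theorem}
\newtheorem{THM}[LEM]{Theorem}
\newtheorem{PROP}[LEM]{Proposition}
\newtheorem{COR}[LEM]{Corollary}
\theoremstyle{definition}
\newtheorem{REM}[LEM]{Remark}
\newtheorem{DEF}[LEM]{Definition}

\begin{document}

\title{Universal extensions and an admissible subcategory without bounded $t$-structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over any field, we construct a smooth projective variety and a non-zero admissible subcategory of its derived category in which every non-zero object has a self-extension of negative degree. This subcategory has no bounded $t$-structure, which answers a question of Kuznetsov, Liu and Perry in the negative.

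The subcategory is generated by two universal extensions in a graded thin exact category with three irreducible objects. Their endomorphism algebra is a square-zero extension of a Kronecker algebra.

A reflection functor gives infinitely many such presentations of the same category. We compare their kernels and show that the negative parts of the kernels cannot all cancel.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper grew out of the question whether semi-orthogonal components of derived categories always come with an abelian category inside. The derived category $\dD^b(Y)$ of a smooth projective variety has the standard $t$-structure, but the truncation functors rarely preserve an admissible subcategory. A. Kuznetsov, S. Liu and A. Perry asked whether every admissible subcategory of $\dD^b(Y)$ nevertheless admits a bounded $t$-structure \cite[Question 1.1]{KLP}, see also \cite[\S 1]{MXY}. For phantom categories the existence of bounded $t$-structures had been raised by P. Sosna \cite{So}.

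The available results pointed towards a positive answer. Bounded $t$-structures were constructed in \cite{KLP} on many components, among them most of the known phantoms, and in \cite{MXY} on infinitely many further phantoms. The non-existence results that we know of either concern categories which are not smooth \cite{HJY, AGH, Ne}, or require more than a bounded $t$-structure. Y. Liu proved that a phantom has no bounded $t$-structure with \emph{noetherian} heart (see \cite{KLP}). F. Haiden and D. Wu found a smooth and proper category with Grothendieck group of positive rank and no \emph{stability condition} \cite{HW}.

We show that the answer is negative, and that it can fail already for individual objects. An object $X$ in the heart of a $t$-structure satisfies $\Hom(X,X[d])=0$ for $d<0$. In our example only the zero object has this property.

\begin{THM*}
Let $k$ be a field. There exist a smooth projective $k$-variety $Y$ and an admissible subcategory $\dD\subset \dD^b(Y)$ with $K_0(\dD)\simeq\ZZ^2$ such that, for every non-zero $X\in\dD$,
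$$
\Hom(X,X[d])\neq 0\quad\textrm{for some } d<0.
$$
In particular, $\dD$ has no bounded $t$-structure.
\end{THM*}

Our construction has a counterpart in the work of A. Bodzenta and A. Bondal on thin exact categories \cite{BB}. Following V. Dlab and C. Ringel \cite{DR}, they build projective objects as \emph{universal extensions} by an exceptional object $T$. They prove that universal extensions form a \emph{square-zero extension} of the perpendicular category of $T$, with the kernel
\begin{equation}\label{eq_BB}
(F,F')\mapsto \Hom(F,T)\otimes\Ext^1(F',T)^\vee,
\end{equation}
see \cite[\S 2.5]{BB}. In \cite{BB} this leads to abelian envelopes, hence to $t$-structures. Here a kernel of the same form obstructs them. In these terms, we give the spaces in \eqref{eq_BB} a wide range of degrees, keep the universal extensions and discard $T$. The kernel is a tensor product, so its cohomology on any pair of complexes is given by the K\"unneth formula. An object without negative self-extensions has to cancel the whole negative part of this cohomology, and this forces inequalities between dimensions.

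The underlying algebras are not new. The smallest ungraded one is an algebra of E. Green \cite{Gr}, and its derived category is a component in the example of Bondal and Kuznetsov \cite{Ku}. Graded algebras of this kind were studied by D. Orlov \cite{Or2}. Our reflection functor is modelled on \cite{BGP} and on mutations of exceptional pairs, and the passage to a projective variety is Orlov's theorem \cite{Or1}.

\vspace{0.3cm}
\textbf{Plan of the paper and its results.}

In Section \ref{sec_sq} we attach to a triple $\bH$ of graded vector spaces a square-zero extension $\pP$ of a Kronecker category, and we put $\dD(\bH)=\Perf\pP$. This category is the orthogonal to one exceptional object in a category with a full exceptional sequence of length three. Hence it is admissible in some $\dD^b(Y)$, see Proposition \ref{prop_three} and Corollary \ref{cor_geom}. The inequality imposed by the kernel is Proposition \ref{prop_key}.

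In Section \ref{sec_refl} we construct an equivalence which rotates the triple $\bH$, see Proposition \ref{prop_refl}. For \emph{uniform} triples it is an autoequivalence. It yields a sequence $(Z_n)_{n\in\ZZ}$ of functors to graded vector spaces, which the Serre functor shifts by six, see Proposition \ref{prop_ladder}.

In Section \ref{sec_neg} we prove that the resulting inequalities on the spaces $Z_n(X)$ have no non-zero solution when the triple is large enough. The main theorem follows from Theorem \ref{thm_main}, see Corollary \ref{cor_main}.

Appendix \ref{sec_app} contains the standard facts on perfect modules that we need.

\textbf{Notation.} We work over a field $k$. Graded means $\ZZ$-graded, $M[1]^j=M^{j+1}$, and $M^\vee$ is the graded dual. Graded categories are regarded as DG categories with zero differential. We write $\hom$ for complexes of morphisms and $\Hom^d(X,Y)$ for $\Hom(X,Y[d])$. Morphisms are composed from right to left.

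\section{A square-zero extension of the Kronecker category}\label{sec_sq}

We define the category $\dD(\bH)$ and embed it into the derived category of a variety. Then we estimate the morphisms which come from the kernel of the square-zero extension.

\subsection{The category and its kernel bimodule}

Let $\bH=(H_1,H_2,H_3)$ be a triple of finite dimensional graded vector spaces. The graded category $\pP=\pP(\bH)$ has two objects $P_1$, $P_2$. It is generated by
$$
H_1\oplus H_3\subset \pP(P_1,P_2),\qquad H_2\subset\pP(P_2,P_1)
$$
subject to the relations
$$
ab=0,\quad bc=0,\qquad\textrm{for } a\in H_1,\ b\in H_2,\ c\in H_3.
$$
Thus, with juxtaposition denoting the tensor product,
\begin{equation}\label{eq_homs}
\begin{aligned}
\pP(P_1,P_1)&=k\oplus H_2H_1, &\quad \pP(P_1,P_2)&=H_1\oplus H_3\oplus H_3H_2H_1,\\
\pP(P_2,P_1)&=H_2, &\quad \pP(P_2,P_2)&=k\oplus H_3H_2 .
\end{aligned}
\end{equation}
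We put $\dD(\bH)=\Perf\pP$ and identify $P_i$ with the right module it represents.

We shall use four functors from $\pP$ to graded vector spaces:
\begin{itemize}
\item the simple covariant functors $L_1$, $L_2$, with $L_i(P_i)=k$ and $L_i(P_j)=0$ for $j\neq i$;
\item the covariant functor $U$, with $U(P_1)=k$ and $U(P_2)=H_3$, on which $H_3$ acts tautologically and $H_1$, $H_2$ act by zero;
\item the contravariant functor $V$, with $V(P_2)=k$ and $V(P_1)=H_1$, on which $H_1$ acts tautologically and $H_2$, $H_3$ act by zero.
\end{itemize}
Let $\kK\subset\pP$ be the Kronecker subcategory generated by $H_1\oplus H_3$, and $\iI\subset\pP$ the ideal generated by $H_2$.

\begin{LEM}\label{lem_kernel}
We have $\pP=\kK\oplus\iI$, $\iI^2=0$, and an isomorphism of bimodules
\begin{equation}\label{eq_kernel}
\iI(P_i,P_j)\simeq U(P_j)\otimes H_2\otimes V(P_i).
\end{equation}
The category $\pP$ has finite global dimension.
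\end{LEM}
\begin{proof}
The first assertion is read off from \eqref{eq_homs} and the relations. So are the exact sequences of covariant functors
\begin{align*}
&0\to \pP(P_2,-)\otimes H_1\to\pP(P_1,-)\to U\to 0,\\
&0\to U\otimes H_2\to \pP(P_2,-)\to L_2\to 0,\\
&0\to L_2\otimes H_3\to U\to L_1\to 0.
\end{align*}
They bound the projective dimensions of $U$, $L_2$ and $L_1$ by $1$, $2$ and $3$.
\end{proof}

By Lemma \ref{lem_sat}, $\dD(\bH)$ has a Serre functor $\bS$.

\subsection{Universal extensions and the geometric realisation}

We adjoin to $\pP$ an object $T$ with
$$
\wt\pP(T,T)=k,\qquad \wt\pP(T,P_j)=U(P_j),\qquad \wt\pP(P_i,T)=H_2\otimes V(P_i).
$$
The composition $P_i\to T\to P_j$ is given by \eqref{eq_kernel}, and the composition $T\to P_j\to T$ is zero. Since $\iI$ annihilates $U$ and $V$, this defines a graded category $\wt\pP$. It contains $\pP$ as a full subcategory, so $\dD(\bH)$ is the thick subcategory of $\Perf\wt\pP$ generated by $P_1$ and $P_2$.

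\begin{PROP}\label{prop_three}
The category $\Perf\wt\pP$ has a full exceptional sequence $(F_1,F_2,T)$. It also has a semi-orthogonal decomposition $\langle E,\dD(\bH)\rangle$ with an exceptional object $E$.
\end{PROP}
\begin{proof}
By \eqref{eq_kernel}, evaluation gives exact sequences of graded right $\wt\pP$-modules
\begin{equation}\label{eq_univ}
0\to U(P_j)\otimes T\to P_j\to F_j\to 0,
\end{equation}
where $F_j(T)=0$ and $F_j(P_i)=\kK(P_i,P_j)$. Hence $\Hom^*(T,F_j)=0$ and
$$
\Hom^*(F_i,F_j)\simeq\Hom^*(P_i,F_j)=\kK(P_i,P_j).
$$
Thus $(F_1,F_2,T)$ is an exceptional sequence. It is full by \eqref{eq_univ}.

Let $E$ be the simple module at $T$, and extend $V$ by $V(T)=0$. We have exact sequences
$$
0\to H_3\otimes P_1\to P_2\to V\to 0,\qquad 0\to H_2\otimes V\to T\to E\to 0.
$$
Therefore $V\in\dD(\bH)$, the module $E$ is perfect, and $E$ together with $\dD(\bH)$ generates $\Perf\wt\pP$. As $\Hom^*(P_i,E)=0$, the two parts are semi-orthogonal and $\Hom^*(E,E)\simeq\Hom^*(T,E)=k$.
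\end{proof}

\begin{REM}
If we forget the grading, the extension closure of $F_1$, $F_2$ and $T$ is a thin exact category in the sense of \cite{BB}. By \eqref{eq_univ}, $\Hom(F_i,T)=H_2\otimes V(P_i)$ and $\Ext^1(F_j,T)^\vee=U(P_j)$. So $P_j$ is the universal extension of $F_j$ by $T$, and \eqref{eq_kernel} is the kernel \eqref{eq_BB}.
\end{REM}

\begin{COR}\label{cor_geom}
We have $K_0(\dD(\bH))\simeq\ZZ^2$, and $\dD(\bH)$ is equivalent to an admissible subcategory of $\dD^b(Y)$, for a smooth projective variety $Y$.
\end{COR}
\begin{proof}
By Proposition \ref{prop_three}, $\ZZ\oplus K_0(\dD(\bH))\simeq\ZZ^3$. According to \cite[Theorem 5.8]{Or1}, a DG enhanced $\Ext$-finite triangulated category with a full exceptional sequence has a fully faithful exact functor to $\dD^b(Y)$, for some smooth projective variety $Y$. We apply this to $\Perf\wt\pP$. The image of $\dD(\bH)$ is admissible by Lemma \ref{lem_sat}.
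\end{proof}

\subsection{Morphisms coming from the kernel}

\begin{DEF}
A triple $\bH$ is \emph{uniform of type} $(N,r)$ if, for $i=1,2,3$, the space $H_i^e$ has dimension $r$ for $1-N\leq e\leq N$ and vanishes for all other $e$.
\end{DEF}

The functors $L_i$, $U$ and $V$ extend to $\dD(\bH)$, see Appendix \ref{sec_app}. We define finite dimensional graded spaces
\begin{equation}\label{eq_Z}
\begin{aligned}
Z_0(X)&=H^*(V(X))^\vee,&\quad Z_1(X)&=H^*(L_1(X)),\\
Z_2(X)&=H^*(L_2(X)),&\quad Z_3(X)&=H^*(U(X)).
\end{aligned}
\end{equation}
For a uniform triple of type $(N,r)$ we put
\begin{equation}\label{eq_z}
z_n^j(X)=\dim Z_n^j(X),\qquad s_n^j(X)=\sum_{e=1-N}^{N}z_n^{j-e}(X).
\end{equation}
By Lemma \ref{lem_min}, $X$ has a minimal model $(M_1\otimes P_1\oplus M_2\otimes P_2,\delta_X)$. For this model $M_i=Z_i(X)$, and we have an exact sequence of complexes
\begin{equation}\label{eq_U}
0\to Z_2(X)\otimes H_3\to U(X)\to Z_1(X)\to 0
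\end{equation}
whose outer terms have zero differential.

\begin{PROP}\label{prop_key}
Let $\bH$ be uniform of type $(N,r)$ and $X,X'\in\dD(\bH)$. Let $i,j,l$ be integers such that $1-N\leq i-j\leq N$ and $\Hom^{l-i+1}(X,X')=0$. Then
$$
r\,z_0^j(X)\,z_3^l(X')\leq z_0^j(X)\,z_0^{l+j-i}(X')+\min(\beta_1,\beta_2),
$$
where
\begin{align*}
\beta_1&=z_3^i(X)\,z_3^l(X'),\\
\beta_2&=z_1^i(X)\,z_1^l(X')+\bigl(s_2^i(X)+r\,z_1^i(X)\bigr)\,s_2^l(X').
\end{align*}
\end{PROP}
\begin{proof}
We replace $X$ and $X'$ by minimal models and put $d=l-i+1$, $e=j+1-i$. Then $\dim H_2^e=r$.

The decomposition $\pP=\kK\oplus\iI$ induces a decomposition of graded spaces $\hom(X,X')=\kK(X,X')\oplus\iI(X,X')$. In particular, $\delta_X=\kappa_X+\theta_X$ with $\kappa_X\in\kK(X,X)$ and $\theta_X\in\iI(X,X)$. The subspace $\iI(X,X')$ is a subcomplex. By \eqref{eq_kernel} it is isomorphic to the complex $U(X')\otimes H_2\otimes V(X)$, hence
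\begin{equation}\label{eq_kunneth}
H^*(\iI(X,X'))\simeq Z_3(X')\otimes H_2\otimes Z_0(X)^\vee .
\end{equation}
The quotient complex is $\kK(X,X')$ with the differential defined by $\kappa_X$ and $\kappa_{X'}$. Since $\delta_X^2=0$ and $\iI^2=0$, the element $\theta_X$ is a cocycle of degree one in $\iI(X,X)$, and similarly for $X'$.

Let $C$ be the space of cocycles of degree $d-1$ in $\kK(X,X')$. As $\Hom^d(X,X')=0$, the connecting map
$$
\partial\colon C\to H^d(\iI(X,X')),\qquad \partial f=[\theta_{X'}f]-(-1)^{d-1}[f\theta_X],
$$
is surjective. Since $l+e-j=d$, so is its component
$$
\partial'\colon C\to Z_3^l(X')\otimes H_2^e\otimes Z_0^j(X)^\vee
$$
with respect to \eqref{eq_kunneth}. The target of $\partial'$ has dimension $r\,z_0^j(X)z_3^l(X')$.

The ideal $\iI$ annihilates $U$ and $V$, so $f\in C$ induces closed maps $U(f)$ and $V(f)$. Consider the following components of the induced maps on cohomology:
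$$
f_0\colon Z_0^j(X)\to Z_0^{l+j-i}(X'),\qquad f_3\colon Z_3^i(X)\to Z_3^l(X').
$$
The class $[\theta_{X'}f]$ is obtained from $[\theta_{X'}]$ by applying $V(f)$ to the last tensor factor, so its contribution to $\partial'f$ depends only on $f_0$. The class $[f\theta_X]$ is obtained from $[\theta_X]$ by applying $U(f)$ to the first factor, so its contribution depends only on $f_3$. Hence the rank of $\partial'$ is at most the sum of the ranks of the linear maps $f\mapsto f_0$ and $f\mapsto f_3$.

The first of these ranks is at most $z_0^j(X)z_0^{l+j-i}(X')$, and the second is at most $\beta_1$. Moreover, $f_3$ is determined by the map $U(f)\colon U(X)^i\to U(X')^l$. In view of \eqref{eq_U}, this map involves only the components of $f$ in
$$
\Hom_k(Z_1^i(X),Z_1^l(X'))
$$
and, for $1-N\leq t\leq N$, in
$$
\Hom_k(Z_2^{i-t}(X),Z_2^{l-t}(X'))\quad\textrm{and}\quad \Hom_k(Z_1^i(X),Z_2^{l-t}(X'))\otimes H_3^t .
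$$
The total dimension of these spaces is at most $\beta_2$.
\end{proof}

\section{The reflection functor}\label{sec_refl}

We show that $\dD(\bH)$ does not change when the triple is rotated. This extends the four functors \eqref{eq_Z} to an infinite sequence, and Proposition \ref{prop_key} applies to any four consecutive terms of it.

\subsection{Rotation of the triple}

Let $Q$ be the cone of the evaluation map $\mathrm{ev}\colon H_3\otimes P_1\to P_2$ in the DG category of right $\pP$-modules. It comes with morphisms of degree zero
$$
\iota\colon P_2\to Q,\qquad \pi\colon Q\to H_3[1]\otimes P_1,\qquad \rho\colon Q\to P_2 .
$$
Here $\iota$ and $\pi$ are closed, $\pi\iota=0$, $\rho\iota=\mathrm{Id}$, and the differential of $\rho$ is $\mathrm{ev}\circ\pi$ up to sign. By \eqref{eq_homs}, evaluation is injective on both $P_1$ and $P_2$, and its cokernels give
\begin{equation}\label{eq_toQ}
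\Hom^*(P_1,Q)=\iota H_1,\qquad \Hom^*(P_2,Q)=k\iota .
\end{equation}
Consider the triple
$$
\bH'=(H_1',H_2',H_3')=\bigl((H_3[1])^\vee,\,H_1,\,H_2\bigr).
$$
We mark with a prime the categories, objects and functors attached to $\bH'$.

\begin{PROP}\label{prop_refl}
The assignments $\Phi(P_1')=Q$, $\Phi(P_2')=P_1$ and
$$
\Phi(\xi)=(\xi\otimes 1)\pi,\qquad \Phi(a)=\iota a,\qquad \Phi(b)=b\rho,
$$
for $\xi\in H_1'$, $a\in H_2'$, $b\in H_3'$, define a DG functor on $\pP'$. It induces an equivalence $\Phi\colon\dD(\bH')\xrightarrow{\simeq}\dD(\bH)$.
\end{PROP}
\begin{proof}
The three morphisms are closed, the last one because $bc=0$ for $c\in H_3$. The relations of $\pP'$ hold, as $\Phi(\xi)\Phi(a)=(\xi\otimes1)\pi\iota a=0$ and $\Phi(a)\Phi(b)=\iota ab\rho=0$. We check that $\Phi$ is a quasi-isomorphism on the four spaces \eqref{eq_homs} of $\pP'$.

For $\pP'(P_2',P_2')$ this follows from $\Phi(b)\Phi(a)=ba$, and for $\pP'(P_2',P_1')$ from \eqref{eq_toQ}. The complex
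$$
\hom(Q,P_1)=\bigl((k\oplus H_2H_1)\otimes H_1'\bigr)\oplus H_2\rho
$$
has zero differential, and $\Phi$ maps $H_1'\oplus H_3'H_2'H_1'\oplus H_3'$ isomorphically onto it. Finally, consider the exact sequence of complexes
$$
0\to\hom(P_1,Q)\otimes H_1'\to\hom(Q,Q)\to\hom(P_2,Q)\to 0.
$$
By \eqref{eq_toQ}, $\Phi$ maps $H_2'H_1'$ quasi-isomorphically to the first term, and the identity maps to a generator of the cohomology of the last term.

Since $Q$ and $P_1$ generate $\dD(\bH)$, the induced functor is an equivalence.
\end{proof}

\begin{LEM}\label{lem_five}
There are quasi-isomorphisms of DG functors on $\pP'$:
\begin{gather*}
\hom(P_2,\Phi(-))\simeq U',\qquad U\Phi\simeq L_2',\qquad L_2\Phi\simeq L_1',\\
L_1\Phi\simeq (V')^\vee,\qquad V\Phi\simeq \pP'(-,P_1').
\end{gather*}
\end{LEM}
\begin{proof}
The first one sends $1\in U'(P_1')$ to $\iota$ and is the identity on $U'(P_2')=H_2$. It is a morphism of functors, because $\Phi(\xi)\iota=0$, $\Phi(b)\iota=b$ and $\Phi(a)b=0$. It is a quasi-isomorphism by \eqref{eq_toQ}.

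The complex $U(Q)$ is the cone of the identity of $H_3$, hence acyclic. As $U(\iota a)=0$, the space $U(P_1)=k$ is a subfunctor of $U\Phi$ isomorphic to $L_2'$. This gives the second one.

The third one holds because $L_2(Q)=k$ and $L_2(P_1)=0$.

We have $L_1(Q)=H_3[1]$ and $L_1(P_1)=k$. The morphism $\Phi(\xi)$ acts by $\xi$, while $\Phi(a)$ and $\Phi(b)$ act by zero. This is the functor dual to $V'$.

Since $H_3$ annihilates $V$, the element $v=V(\rho)(1)\in V(Q)$ is closed and
$V(Q)=kv\oplus (H_1\otimes H_1')$. The morphism $\pP'(-,P_1')\to V\Phi$ defined by $v$ identifies $H_2'$ with $V(P_1)=H_1$, and $k\oplus H_2'H_1'$ with $V(Q)$.
\end{proof}

\subsection{The sequence of functors and Serre duality}

From now on $\bH$ is uniform of type $(N,r)$ and $\dD=\dD(\bH)$. As $(H_1')^e=(H_3^{1-e})^\vee$, the triple $\bH'$ is uniform of the same type. We fix an isomorphism $\bH'\simeq\bH$, so that $\Phi$ becomes an autoequivalence of $\dD$. We put
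$$
Z_n=Z_2\circ\Phi^{2-n},\qquad n\in\ZZ,
$$
and use the notation \eqref{eq_z} for all $n$.

\begin{PROP}\label{prop_ladder}
For $0\leq n\leq 3$ this definition agrees with \eqref{eq_Z}. For all $m,n\in\ZZ$ and $X\in\dD$,
$$
Z_m(\Phi^{-n}X)\simeq Z_{m+n}(X),\qquad Z_m(\bS X)\simeq Z_{m-6}(X).
$$
\end{PROP}
\begin{proof}
The first isomorphism holds by definition. The second, third and fourth quasi-isomorphisms of Lemma \ref{lem_five} give the agreement with \eqref{eq_Z}. The first and the last give
$$
Z_4\simeq\Hom^*(P_2,-),\qquad Z_{-1}\simeq\Hom^*(-,P_1)^\vee .
$$
As $\Phi(P_2)=P_1$, we get $Z_5\simeq\Hom^*(P_1,-)$. Hence $Z_5(\bS X)\simeq Z_{-1}(X)$ by Serre duality. The general case follows, because $\bS$ commutes with the autoequivalence $\Phi$.
\end{proof}

\begin{PROP}\label{prop_system}
Let $X\in\dD$, and write $z_n^j=z_n^j(X)$, $s_n^j=s_n^j(X)$. For all $n$ and $j$,
\begin{equation}\label{eq_A}
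rs_{n+1}^j\leq z_n^{j-1}+z_{n+2}^j,\qquad
z_{n+2}^j\leq rs_{n+1}^j+z_n^j,\qquad
z_n^j\leq z_{n+2}^j+rs_{n+1}^{j+1}.
\end{equation}
Assume further that $\Hom^d(X,X)=0$ for all $d<0$, and let $1-N\leq i-j\leq N$. Then, for $l\leq i-2$,
\begin{equation}\label{eq_B}
rz_n^jz_{n+3}^l\leq z_n^jz_n^{l+j-i}+z_{n+1}^iz_{n+1}^l+(s_{n+2}^i+rz_{n+1}^i)\,s_{n+2}^l,
\end{equation}
and, for $l\geq i$,
\begin{equation}\label{eq_C}
rz_n^jz_{n-3}^l\leq z_n^jz_{n-6}^{l+j-i}+z_{n+3}^iz_{n-3}^l .
\end{equation}
\end{PROP}
\begin{proof}
Replacing $X$ by $\Phi^{-n}X$, we may assume that $n=0$. Inequalities \eqref{eq_A} follow from the long exact sequence of \eqref{eq_U}:
$$
Z_1^{j-1}\to (Z_2\otimes H_3)^j\to Z_3^j\to Z_1^j\to (Z_2\otimes H_3)^{j+1}.
$$
Inequality \eqref{eq_B} is Proposition \ref{prop_key} for $X'=X$, with the bound $\beta_2$. By Serre duality, $\Hom^d(X,\bS X)=0$ for $d>0$. Hence \eqref{eq_C} is Proposition \ref{prop_key} for $X'=\bS X$, with the bound $\beta_1$.
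\end{proof}

\section{Negative self-extensions}\label{sec_neg}

We prove that the system of Proposition \ref{prop_system} has no non-zero solution for large $r$. As $n$ grows, the size of $Z_n(X)$ first drops and then rises, by a factor of about $r$ at each step. We follow the decaying part beyond the turning point, in a range of degrees which moves with $n$. Inequality \eqref{eq_B} shows that it keeps decaying. Inequality \eqref{eq_C} shows that it cannot coexist for so long with the growing part.

\subsection{Moving coordinates and weighted norms}

We fix
$$
N=200,\qquad p=2N-2,\qquad \tau=100.
$$
We write $A\lesssim B$ if $A\leq CB$ for an absolute constant $C$, which in particular does not depend on $r$, on $X$ or on the field. We assume that $r$ is large compared to the finitely many constants which appear. For instance, for non-negative $A$ and $B$, the relation $rA\lesssim A+B$ implies $rA\lesssim B$.

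Until the proof of Theorem \ref{thm_main} is complete, $X\in\dD$ is a non-zero object such that $\Hom^d(X,X)=0$ for all $d<0$. We put
$$
w_n(u)=z_n^{\,u-n(N-1)}(X),\qquad W_n(u)=\sum_{v=u-p-1}^{u}w_n(v).
$$
Each $w_n$ has finite support. Since $\Phi^{1-n}X$ has a non-zero minimal model, $w_n$ and $w_{n+1}$ are not both identically zero.

For $j=u-(n+2)(N-1)$, inequalities \eqref{eq_A} read
\begin{align}
rW_{n+1}(u)&\leq w_n(u-p-1)+w_{n+2}(u),\label{eq_A1}\\
w_{n+2}(u)&\leq rW_{n+1}(u)+w_n(u-p),\label{eq_A2}\\
w_n(u-p)&\leq w_{n+2}(u)+rW_{n+1}(u+1).\label{eq_A3}
\end{align}
In \eqref{eq_B} we take $j=-n(N-1)$, $i=y-(n+3)(N-1)$ and $l=x-(n+3)(N-1)$. We obtain, for $p\leq y\leq 2p+1$ and $x\leq y-2$,
\begin{equation}\label{eq_B1}
\begin{aligned}
r\,w_n(0)\,w_{n+3}(x)\leq{}& w_n(0)\,w_n(x-y)+w_{n+1}(y-p)\,w_{n+1}(x-p)\\
&+\bigl(W_{n+2}(y)+r\,w_{n+1}(y-p)\bigr)W_{n+2}(x).
\end{aligned}
\end{equation}
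In \eqref{eq_C} we take $n=7$, $j=-7(N-1)$, $i=-8(N-1)$ and $l=x-4(N-1)$. We obtain, for $x\geq 0$,
\begin{equation}\label{eq_C1}
r\,w_7(0)\,w_4(x)\leq w_7(0)\,w_1(x-p)+w_{10}(p)\,w_4(x).
\end{equation}

For $g\in\ZZ\cup\{\infty\}$ we define
$$
\gamma_n(g)=\max_{u\leq g}\tau^uw_n(u),\qquad \gamma_n=\gamma_n(\infty).
$$
For $u\leq g$ and $0\leq t\leq 2p+1$ we have
\begin{equation}\label{eq_shift}
\tau^uw_n(u-t)\lesssim\gamma_n(g),\qquad \tau^uW_n(u)\lesssim\gamma_n(g).
\end{equation}
As $w_{n+1}\leq W_{n+1}$, inequality \eqref{eq_A1} gives, for every $g$,
\begin{equation}\label{eq_D1}
r\gamma_{n+1}(g)\lesssim\gamma_n(g)+\gamma_{n+2}(g).
\end{equation}
Similarly, \eqref{eq_A2} and \eqref{eq_A3} give
\begin{equation}\label{eq_D2}
\gamma_{n+2}\lesssim r\gamma_{n+1}+\gamma_n,\qquad \gamma_n\lesssim r\gamma_{n+1}+\gamma_{n+2}.
\end{equation}

\subsection{The turning point and the cut-off}

\begin{LEM}\label{lem_turn}
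There is $n\in\ZZ$ such that $\gamma_{n-1}>\gamma_n$ and $\gamma_n\leq\gamma_{n+1}$.
\end{LEM}
\begin{proof}
Let $J=\{n\,|\,\gamma_n\leq\gamma_{n+1}\}$. If $n\in J$, then $r\gamma_{n+1}\lesssim\gamma_{n+2}$ by \eqref{eq_D1}, so $n+1\in J$. If $n\notin J$, then $r\gamma_n\lesssim\gamma_{n-1}$. It suffices to show that $J$ is neither $\ZZ$ nor empty, since its minimal element is then as required.

In these two cases there is an absolute constant $C$ such that $\gamma_n\leq (C/r)^{|n|}\gamma_0$ for all $n\leq0$, respectively for all $n\geq 0$. On the other hand, the last two inequalities of \eqref{eq_A} show by induction that $z_n^j=0$ for $|j|>c+N|n|$, where $c$ depends only on $X$. Hence $\gamma_n$ is either zero or at least $\tau^{-c-2N|n|}$. If $r>C\tau^{2N}$, it follows that two consecutive $\gamma_n$ vanish, which is impossible.
\end{proof}

Replacing $X$ by $\Phi^m X$ shifts the sequence $(\gamma_n)$ and multiplies it by a positive number. So we may assume that $\gamma_1>\gamma_2$ and $\gamma_2\leq\gamma_3$. Replacing $X$ by $X[m]$, we may also assume that the maximum which defines $\gamma_0$ is attained at $u=0$. We put
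$$
\mu_n=r^{-n}\gamma_0 .
$$

\begin{LEM}\label{lem_sizes}
We have $w_0(0)=\mu_0>0$, $w_0(1)\leq\mu_0/100$, and
$$
\gamma_1\lesssim\mu_1\lesssim\gamma_1\lesssim\gamma_4,\qquad \gamma_n\lesssim r^6\mu_0\quad\textrm{for }2\leq n\leq 9 .
$$
\end{LEM}
\begin{proof}
As $\gamma_1>\gamma_2$, inequality \eqref{eq_D1} gives $0<r\gamma_1\lesssim\gamma_0$, and \eqref{eq_D2} gives $\gamma_0\lesssim r\gamma_1$. As $\gamma_2\leq\gamma_3$, the same inequalities give $\gamma_1\lesssim r\gamma_3\lesssim\gamma_4$. Starting from $\gamma_2<\gamma_1\lesssim\mu_1$, we get $\gamma_n\lesssim r^{n-3}\mu_0$ for $2\leq n\leq 9$ from \eqref{eq_D2}. The assertions on $w_0$ hold by the normalisation.
\end{proof}

The right-hand side of \eqref{eq_B1} involves $w_{n+2}$ at least two degrees above $x$. We choose a cut-off at which this costs at most a factor $r$.

\begin{LEM}\label{lem_cut}
There is $g$ with $p+2\leq g\leq 2p-2$ such that
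$$
\gamma_n(g+2)\leq r\max(\gamma_n(g),\mu_7)\qquad\textrm{for }2\leq n\leq 9 .
$$
\end{LEM}
\begin{proof}
Let $G(g)=\prod_{n=2}^9\max(\gamma_n(g),\mu_7)$. Each of the eight factors is non-decreasing in $g$. By Lemma \ref{lem_sizes}, $G(2p)\lesssim r^{8\cdot 13}\,G(p+2)$. There are $N-2=198$ steps of length two from $p+2$ to $2p$. As $198>104$, we have $G(g+2)\leq rG(g)$ for one of them. At this step no factor grows more than $r$ times.
\end{proof}

We fix such $g$ and put $\zeta_n=\gamma_n(g)$.

\subsection{Propagation of the decaying part}

\begin{PROP}\label{prop_prop}
For $0\leq n\leq 7$ we have
\begin{itemize}
\item[$(a_n)$] $\zeta_n\lesssim\mu_n$, \ $\zeta_{n+1}\lesssim\mu_{n+1}$ \ and \ $\zeta_{n+2}\lesssim\mu_n$;
\item[$(b_n)$] $w_n(0)\geq\bigl(1-\frac{n}{20}\bigr)\mu_n$ \ and \ $w_n(1)\leq\frac{10+n}{1000}\,\mu_n$;
\item[$(c_n)$] $\zeta_{n+3}\lesssim\mu_{n+1}$.
\end{itemize}
\end{PROP}
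\begin{proof}
Statements $(a_0)$ and $(b_0)$ follow from Lemma \ref{lem_sizes} and $\gamma_2<\gamma_1$.

First we show that $(a_n)$ and $(b_n)$ imply $(c_n)$. Let $y=g+2$, and let $x\leq g$ be a point where the maximum defining $\zeta_{n+3}$ is attained. As $0\leq y-p\leq g$, we have
$$
\mu_n/2\leq w_n(0)\leq\zeta_n\lesssim\mu_n,\qquad w_{n+1}(y-p)\leq\zeta_{n+1}\lesssim\mu_{n+1}.
$$
Since $\mu_7\leq\mu_n$, Lemma \ref{lem_cut} and $(a_n)$ give
$$
W_{n+2}(y)\lesssim\gamma_{n+2}(g+2)\lesssim r\mu_n .
$$
We multiply \eqref{eq_B1} by $\tau^x$ and use \eqref{eq_shift} for the terms which depend on $x$. The result is
$$
r\mu_n\zeta_{n+3}\lesssim\mu_n^2+\mu_{n+1}^2+r\mu_n\zeta_{n+2}.
$$
By \eqref{eq_D1},
\begin{equation}\label{eq_middle}
r\zeta_{n+2}\lesssim\mu_{n+1}+\zeta_{n+3}.
\end{equation}
Hence $r\zeta_{n+3}\lesssim\mu_n+\zeta_{n+3}$, which implies $(c_n)$.

Now assume $(a_n)$, $(b_n)$ and $(c_n)$, for some $n\leq 6$. By \eqref{eq_middle} and $(c_n)$, we have $\zeta_{n+2}\lesssim\mu_{n+2}$. This proves $(a_{n+1})$. As $p+2\leq g$ and $r$ is large, it also shows that $w_{n+2}(p)$ and $w_{n+2}(p+2)$ are at most $\mu_n/1000$. Inequality \eqref{eq_A1} for $u=p+2$ gives
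$$
r\sum_{v=1}^{p+2}w_{n+1}(v)\leq w_n(1)+w_{n+2}(p+2)\leq\frac{11+n}{1000}\,\mu_n ,
$$
hence the second part of $(b_{n+1})$. Inequality \eqref{eq_A3} for $u=p$ gives
$$
r\,w_{n+1}(0)\geq w_n(0)-w_{n+2}(p)-r\sum_{v=1}^{p+1}w_{n+1}(v)\geq w_n(0)-\frac{12+n}{1000}\,\mu_n ,
$$
hence the first part.
\end{proof}

\subsection{Absence of bounded $t$-structures}

\begin{THM}\label{thm_main}
There is $r_0$ with the following property. If $\bH$ is uniform of type $(200,r)$ with $r\geq r_0$, then every non-zero object $X\in\dD(\bH)$ has $\Hom^d(X,X)\neq0$ for some $d<0$.
\end{THM}
\begin{proof}
Suppose that $X$ is a counterexample, normalised as above. Let $x$ be a point where the maximum defining $\gamma_4$ is attained. We have $\mu_1\lesssim\gamma_4$ by Lemma \ref{lem_sizes}, whereas $\zeta_4\lesssim\mu_4=r^{-3}\mu_1$ by $(a_4)$. Hence $\gamma_4>\zeta_4$, so that $x>g>0$ and $w_4(x)>0$. By $(b_7)$, $w_7(0)\geq\mu_7/2>0$.

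We divide \eqref{eq_C1} by $w_7(0)w_4(x)$ and get
$$
r\leq\frac{w_1(x-p)}{w_4(x)}+\frac{w_{10}(p)}{w_7(0)}\leq\tau^p\,\frac{\gamma_1}{\gamma_4}+\frac{2\zeta_{10}}{\mu_7}.
$$
By Lemma \ref{lem_sizes} and $(c_7)$, the right-hand side is bounded by an absolute constant. This is impossible for large $r$.
\end{proof}

\begin{COR}\label{cor_main}
Over any field there are a smooth projective variety $Y$ and an admissible subcategory $\dD\subset\dD^b(Y)$ with $K_0(\dD)\simeq\ZZ^2$ such that
\begin{enumerate}
\item every non-zero object of $\dD$ has a non-zero self-extension of negative degree;
\item neither $\dD$ nor any of its non-zero full triangulated subcategories has a bounded $t$-structure;
\item $\dD$ contains no non-zero coherent sheaf, and there is no fully faithful exact functor $\dD^b(\eE)\to\dD$ for a non-zero exact category $\eE$.
\end{enumerate}
\end{COR}
\begin{proof}
We take $\dD=\dD(\bH)$ as in Theorem \ref{thm_main} and embed it by Corollary \ref{cor_geom}. This gives (1). Objects of the heart of a $t$-structure, coherent sheaves, and objects of $\eE\subset\dD^b(\eE)$ have no negative self-extensions. A bounded $t$-structure on a non-zero category has a non-zero heart. Hence (1) implies (2) and (3).
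\end{proof}

\appendix
\section{Perfect modules over graded categories}\label{sec_app}

We recall how perfect modules over $\pP=\pP(\bH)$ are represented by minimal complexes, and why they form a saturated category. We refer to \cite{Ke} for DG modules and their derived categories.

\subsection{Minimal models}

The category $\Perf\pP$ is the thick subcategory of the derived category of right DG $\pP$-modules generated by $P_1$ and $P_2$. A \emph{model} is a perfect homotopically projective DG module whose underlying graded module is finitely generated and projective. The ideal of $\pP$ generated by the $H_i$ is nilpotent, and we call it the \emph{radical}. Therefore a model has the form $(M_1\otimes P_1\oplus M_2\otimes P_2,\delta)$, with finite dimensional graded spaces $M_i$. It is \emph{minimal} if all entries of $\delta$ lie in the radical.

Morphisms between models in $\Perf\pP$ are computed by the complexes $\hom$. A DG functor $F$ on $\pP$ extends to models by $F(X)=X\otimes_\pP F$ if it is covariant, and by $F(X)=\hom(X,F)$ if it is contravariant. The extension descends to $\Perf\pP$, and quasi-isomorphic functors have isomorphic extensions there. If a DG functor from $\pP'$ to models is a quasi-isomorphism on complexes of morphisms and its image generates $\Perf\pP$, then its extension is an equivalence $\Perf\pP'\to\Perf\pP$, see \cite{Ke}.

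\begin{LEM}\label{lem_min}
Every object of $\Perf\pP$ is isomorphic to a minimal model.
\end{LEM}
\begin{proof}
Models are closed under shifts and cones. For a model $X$, the finite dimensional algebra of closed endomorphisms of degree zero surjects onto $\Hom(X,X)$. Idempotents lift along surjections of finite dimensional algebras, so a direct summand of $X$ in $\Perf\pP$ is represented by a direct summand of the DG module $X$. Hence every object has a model. We choose one of the smallest dimension.

If it is not minimal, there is a homogeneous generator $m\in M_i$ such that $\delta(m)$ is non-zero modulo the radical. The elements $m$ and $\delta(m)$ have different degrees, so they generate a contractible DG submodule $X_0$ which is a direct summand of the underlying graded module. Let $q\colon X\to X_0$ be a graded retraction and $h$ a contracting homotopy of $X_0$. Then $\delta hq+hq\delta$ is a closed retraction onto $X_0$. Its kernel is a smaller model of the same object, a contradiction.
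\end{proof}

\subsection{Admissibility}

\begin{LEM}\label{lem_sat}
The category $\Perf\pP$ has a Serre functor. Its image under a fully faithful exact functor to an $\Ext$-finite triangulated category is admissible.
\end{LEM}
\begin{proof}
The algebra of morphisms of $\pP$ is finite dimensional, its semi-simple quotient is $k\times k$, and it has finite global dimension by Lemma \ref{lem_kernel}. Hence the diagonal bimodule has a finite resolution by finitely generated graded projective bimodules, and $\pP$ is smooth and proper. Thus $\Perf\pP$ and its opposite are $\Ext$-finite, idempotent complete and have strong generators, see \cite[\S 3]{Or1}. By \cite[Theorem 1.3]{BVdB}, all covariant and contravariant cohomological functors of finite type on $\Perf\pP$ are representable, that is, $\Perf\pP$ is saturated. Both assertions hold for saturated categories by \cite{BK}.
\end{proof}

\begin{thebibliography}{BVdB}

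\bibitem[AGH]{AGH} B. Antieau, D. Gepner, J. Heller, \emph{$K$-theoretic obstructions to bounded $t$-structures}, Invent. Math. 216 (2019).

\bibitem[BGP]{BGP} I. Bernstein, I. Gelfand, V. Ponomarev, \emph{Coxeter functors and Gabriel's theorem}, Russian Math. Surveys 28 (1973).

\bibitem[BB]{BB} A. Bodzenta, A. Bondal, \emph{Abelian envelopes of exact categories and highest weight categories}, arXiv:2012.15707.

\bibitem[BK]{BK} A. Bondal, M. Kapranov, \emph{Representable functors, Serre functors, and mutations}, Math. USSR Izv. 35 (1990).

\bibitem[BVdB]{BVdB} A. Bondal, M. Van den Bergh, \emph{Generators and representability of functors in commutative and noncommutative geometry}, Mosc. Math. J. 3 (2003).

\bibitem[DR]{DR} V. Dlab, C. M. Ringel, \emph{The module theoretical approach to quasi-hereditary algebras}, London Math. Soc. Lecture Note Ser. 168 (1992).

\bibitem[Gr]{Gr} E. L. Green, \emph{Remarks on projective resolutions}, Lecture Notes in Math. 832 (1980).

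\bibitem[HW]{HW} F. Haiden, D. Wu, \emph{A counterexample to the Jordan--H\"older property for polarizable semiorthogonal decompositions}, preprint (2025).

\bibitem[HJY]{HJY} T. Holm, P. J{\o}rgensen, D. Yang, \emph{Sparseness of $t$-structures and negative Calabi--Yau dimension in triangulated categories generated by a spherical object}, Bull. Lond. Math. Soc. 45 (2013).

\bibitem[Ke]{Ke} B. Keller, \emph{Deriving DG categories}, Ann. Sci. \'Ec. Norm. Sup\'er. 27 (1994).

\bibitem[Ku]{Ku} A. Kuznetsov, \emph{A simple counterexample to the Jordan--H\"older property for derived categories}, arXiv:1304.0903.

\bibitem[KLP]{KLP} A. Kuznetsov, S. Liu, A. Perry, \emph{Inducing $t$-structures on semiorthogonal components}, arXiv:2606.26193.

\bibitem[MXY]{MXY} S. Ma, Y. Xiong, S. Yang, \emph{Echoes of phantoms on rational surfaces}, arXiv:2608.11796.

\bibitem[Ne]{Ne} A. Neeman, \emph{Bounded $t$-structures on the category of perfect complexes}, Acta Math. 233 (2024).

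\bibitem[Or1]{Or1} D. Orlov, \emph{Smooth and proper noncommutative schemes and gluing of DG categories}, Adv. Math. 302 (2016).

\bibitem[Or2]{Or2} D. Orlov, \emph{Smooth DG algebras and twisted tensor product}, Russian Math. Surveys 78 (2023).

\bibitem[So]{So} P. Sosna, \emph{Some remarks on phantom categories and motives}, Bull. Belg. Math. Soc. Simon Stevin 27 (2020).

\end{thebibliography}
\end{document}
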